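# Existence of the Action Functional of Finite Electron Systems in Density Functional Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The action functional of time-dependent density functional theory is constructed for $N$ electrons with Coulomb interaction in a periodic box, point nuclei included. Near any nondegenerate ground state of positive density, it is a holomorphic functional of the density on every time axis rotated into the complex plane. Its second derivative is the symmetric inverse response function. Its first derivative on exponentially switched densities is the causal potential, to all orders. We show that the rotation is necessary. For the electron gas in real time, the expansion of the potential in the density diverges, and the Keldysh action does not exist as a holomorphic functional on any neighbourhood in $C^\infty$. Finally, we prove that the exact functional equation of Amusia and Shaginyan holds, that it has only one regular solution, and that this solution is the limit of convergent successive approximations.

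## INTRODUCTION

Density functional theory describes a many-electron ground state through an energy functional of the density [1]. Runge and Gross extended it to time-dependent fields and proposed an action $A[\rho]$ to take the place of the energy [2]. This proposal met a paradox [3]. If the potential is $\delta A/\delta\rho$, the inverse response function is a second derivative and must be symmetric, whereas the physical response is retarded.

Amusia and Shaginyan [4] argued that one symmetric action can generate both the retarded and the advanced response. They expanded the single particle potential in the density, provided that the series converges, and gave a closed functional equation for the effective interaction. Van Leeuwen defined an action by a Legendre transformation on the Keldysh contour [5], Mukamel used Liouville space pathways [6], and Vignale showed that the Runge–Gross action gives the causal potential once a boundary term is added [7]. An imaginary-time Legendre transform [8], with a flow equation in the coupling constant [9], is also in use. These treatments assume that the potential can be recovered as a differentiable functional of the time-dependent density. To our knowledge, neither the existence of such an action nor the unique solvability of its equation has been proved for electrons in the continuum.

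The rigorous results address other questions. Lauritsen, Lewin and Oldenburg proved that a regular positive density on the torus is produced, for a short time, by a unique potential [10]. The accompanying variational principle is posed on wave functions [11]. Regularity and local inversion of the static potential–density map are studied in [12].

Here we construct the action on complex time axes, show that a holomorphic action is impossible on the real one, and solve the exact equation. We begin with the construction and with the paradox, turn next to the single particle potential in real time, and end with the functional equation.

## SYMMETRY AND CAUSALITY

Let the electrons move in $\Omega=(\mathbb R/2\pi\mathbb Z)^3$. A different box size amounts to rescaling the coupling constant $g$ and the potential. We write $e_k(r)=e^{ik\cdot r}$, $\hat f=\sum_i f(r_i)$, and

$$H_g=-\tfrac12\sum_i\Delta_i+g\hat W,\qquad \hat W=\sum_{i<j}w(r_i-r_j),\qquad w=\sum_{k\ne0}w_ke_k,\quad w_k=\frac1{2\pi^2k^2}.\tag{1}$$

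Wave functions are antisymmetric and include spin; for odd $N$ we fix $S_z$. Our standing assumption is the following.

**(G)** *The number $g_0$ and the zero-mean potential $v_0\in L^2(\Omega)$ are real. The operator $H_{g_0}+\hat v_0$ has a nondegenerate ground state $\psi_0$, whose density $\rho_0$ is everywhere positive.*

Point nuclei are allowed, since their potential is in $L^2$. We take $\psi_0$ real and normalized, call its energy $E_0$, and put $K=H_{g_0}+\hat v_0-E_0$. This operator has domain $H^2$ and discrete spectrum.

The pairing $(\phi,\psi)=\int\phi\psi$ contains no complex conjugation. We put $\varrho(\phi,\psi)(r_1)=N\int\phi\psi\,dr_2\cdots dr_N$, with spin sums implied. Sobolev's inequalities in the variable $r_1$ give

$$\|\hat f\psi\|\le C\|f\|_{L^2}\|\psi\|_{H^2},\qquad \|\varrho(\phi,\psi)\|_{H^2}\le C\|\phi\|_{H^2}\|\psi\|_{H^2}.\tag{2}$$

The first bound also holds for a pair potential $f(r_i-r_j)$. A dot over a function space means zero spatial mean.

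To describe time dependence, fix a double sector $\Sigma=\{|\mathrm{Re}\,z|\le\Lambda|\mathrm{Im}\,z|\}$ with any $\Lambda>0$. Let $S\subset\Sigma$ contain $0$ and be closed under addition. For a Banach space $B$, let $\ell(B)$ be the space of series

$$f=\sum_{z\in S}f_ze^{-izt},\qquad \|f\|=\sum_z\|f_z\|_B<\infty .$$

Bounded bilinear maps extend to these spaces with the same norm. We write $D=i\partial_t$, which multiplies $f_z$ by $z$, and $\langle f\rangle$ for the coefficient at $z=0$. Two choices of $S$ matter.

- If $S$ is a line $e^{i\vartheta}\mathbb R$, the series are almost periodic functions on the time axis $e^{-i\vartheta}\mathbb R$, and $\langle f\rangle$ is the time average. All smooth periodic functions are included. The value $\vartheta=\pi/2$ is imaginary time, and a small $\vartheta>0$ is Feynman's contour.
- If $S=S_+$ is the upper half of $\Sigma$, the series describe perturbations switched on from $t=-\infty$ in real time.

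Potentials are $v=v_0+u$ with $u\in X=\ell(\dot L^2)$. Densities are $\rho=\rho_0+\sigma$, with $\sigma$ in the space $Y$ of zero-mean series for which

$$\|\sigma\|_Y=\sum_z\big(\|\sigma_z\|_{H^2}+|z|^2\|\sigma_z\|_{H^{-2}}\big)<\infty.\tag{3}$$

They are related by the Schrödinger equation and its transpose,

$$D\psi=h\psi,\quad D\phi=-h\phi,\quad h=H_g+\hat v-\varepsilon,\quad(\phi,\psi)=1,\quad\rho=\varrho(\phi,\psi),\tag{4}$$

where the scalar $\varepsilon\in\ell(\mathbb C)$ absorbs the phase. When $S$ is a line, we define the action per unit time by the Runge–Gross expression with $\phi$ in place of $\bar\psi$:

$$A_g[\rho]=\big\langle(\phi,(i\partial_t-H_g)\psi)\big\rangle=\Big\langle\int v\rho-\varepsilon\Big\rangle.\tag{5}$$

**Result 1.** *Assume (G).*

*(a) For $(g,u)$ near $(g_0,0)$, eq. (4) has a solution that depends holomorphically on $(g,u)$ and reduces to $\phi=\psi=\psi_0$ at $(g_0,0)$. The map $(g,u)\mapsto(g,\sigma)$ is biholomorphic between neighbourhoods of $(g_0,0)$ in $\mathbb C\times X$ and $\mathbb C\times Y$.*

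*(b) If $S$ is a line, $A_g[\rho]$ is holomorphic. With $\chi=\delta\rho/\delta v$, throughout the neighbourhood,*

$$\frac{\delta A_g}{\delta\rho}=v,\qquad\frac{\delta^2A_g}{\delta\rho^2}=\chi^{-1}.\tag{6}$$

*(c) Let $g=g_0$ and $S=S_+$. Let $\sigma$ be small, with $\langle\sigma\rangle=0$, and real in the sense that $\sigma_{-\bar z}=\overline{\sigma_z}$. Then $v[\rho]$ is real. For $t\le0$, $\rho(t)$ is the density of a solution of the Schrödinger equation with this potential, and this solution tends to $\psi_0$, up to a phase, as $t\to-\infty$. For $\sigma=\sum_{\eta>0}\sigma_\eta e^{\eta t}$, this causal potential equals the derivative (6) of the imaginary-time action. Its Taylor coefficients at all other frequencies in the upper half-plane are analytic continuations of derivatives of that action.*

*The wave functions.* For $z\in\Sigma$ and $\lambda\ge0$ we have $|\lambda\mp z|\ge c(\lambda+|z|)$. Because $K$ has a gap,

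$$\|(K\mp z)^{-1}\xi\|_{H^s}\le C(1+|z|)^{s/2-1}\|\xi\|,\qquad\xi\perp\psi_0,\quad0\le s\le2.\tag{7}$$

Let $\mathcal D=\{\xi\in\ell(H^2):D\xi\in\ell(L^2)\}$. We seek $\psi=\psi_0+\xi$ with $\xi\in\mathcal D$ and $(\psi_0,\xi)=0$. By (2), $(h-D)\psi$ is a bounded polynomial in $(g,u,\xi,\varepsilon)$ with values in $\ell(L^2)$. At the ground state its derivative in $(\xi,\varepsilon)$ is $(K-D)\delta\xi-\delta\varepsilon\,\psi_0$, which is an isomorphism by (7). The holomorphic implicit function theorem gives $\psi$ and $\varepsilon$.

Replacing $D$ by $-D$ gives a second pair $\psi',\varepsilon'$. The scalar $\mathcal N=(\psi',\psi)$ is close to $1$ and satisfies $D\mathcal N=(\varepsilon'-\varepsilon)\mathcal N$. Hence $\phi=\psi'/\mathcal N$ completes the solution of (4).

*The density.* We use the force balance equation [13], which also underlies [10]. For smooth $f$ put $J=\sum_i\big(\nabla f(r_i)\cdot\nabla_i+\frac12\Delta f(r_i)\big)$. Then (4) gives

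$$D\int f\rho=(\phi,J\psi),\qquad D^2\int f\rho=-(h\phi,J\psi)-(J\phi,h\psi).$$

Integration by parts turns the second identity into

$$\big(\tfrac14\Delta^2-D^2\big)\rho=\nabla\cdot(\rho\nabla v)+Q(\phi,\psi),\tag{8}$$

$$Q(\phi,\psi)=\partial_\mu\partial_\nu\,\varrho(\partial_\mu\phi,\partial_\nu\psi)+g\,\nabla\cdot\varrho(\phi,\psi\nabla\hat W).$$

The derivatives inside $\varrho$ act on $r_1$, and $\nabla\cdot(\rho\nabla v)$ means the functional $f\mapsto\int v\,\nabla\cdot(\rho\nabla f)$. The right side of (8) obeys

$$\|\nabla\cdot(\varrho(\phi,\psi)\nabla v)\|_{H^{-2}}+\|Q(\phi,\psi)\|_{H^{-2}}\le C(1+\|v\|_{L^2})\|\phi\|_{H^{7/4}}\|\psi\|_{H^{7/4}}.\tag{9}$$

To see this, let $\phi^\sharp(r_1)$ be the $L^2$ norm of $\phi$ and of its full gradient over the remaining variables. The embedding $H^{3/4}\subset L^4$ gives $\|\phi^\sharp\|_{L^4}\le C\|\phi\|_{H^{7/4}}$. Both densities in $Q$ are bounded pointwise by $C\phi^\sharp\psi^\sharp$. For the second we use $|\nabla w|\le C|r|^{-2}$ and Hardy's inequality in $r_j$. Both are therefore in $L^2$. Next, $H^{7/4}\subset L^\infty$ gives $\varrho\in L^\infty$ and $\nabla\varrho\in L^4$, so $f\mapsto\nabla\cdot(\varrho\nabla f)$ is bounded from $H^2$ to $L^2$. This proves (9). It also justifies the integration by parts, by approximation with smooth functions.

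On $\Sigma$, $|k^4/4-z^2|$ is comparable to $k^4+|z|^2$. Thus $\frac14\Delta^2-D^2$ is an isomorphism from $Y$ onto $\ell(\dot H^{-2})$. Eqs. (8) and (9) now show that $(g,u)\mapsto\sigma$ is holomorphic with values in $Y$.

*The inverse response.* At the ground state, the derivative of this map in $u$ acts on each frequency separately. With $\Pi_0$ the projection on $\psi_0^\perp$, it is

$$\chi(z)u=-\varrho(\psi_0,\xi_++\xi_-),\qquad\xi_\pm=(K\mp z)^{-1}\Pi_0\hat u\psi_0.\tag{10}$$

If $\mu$ is the spectral measure of $K$ in the vector $\Pi_0\hat u\psi_0$, then

$$\int\bar u\,\chi(z)u=-\int\frac{2\lambda\,d\mu(\lambda)}{\lambda^2-z^2}.\tag{11}$$

Linearizing (8) gives

$$\big(\tfrac14\Delta^2-z^2\big)\chi(z)=\mathcal L+\mathcal B(z),\qquad\mathcal Lu=\nabla\cdot(\rho_0\nabla u).\tag{12}$$

By (9), $\|\mathcal B(z)u\|_{H^{-2}}\le C\sum_\pm\|\xi_\pm\|_{H^{7/4}}$. By (7), $\mathcal B(z)$ is therefore compact, norm continuous in $z$, and of norm at most $C(1+|z|)^{-1/8}$.

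As a map from $H^2$ to $L^2$, $\mathcal L$ is the sum of $\rho_0\Delta$ and a compact operator, so it has index zero. Its kernel consists of the constants, and its range lies in $\dot L^2$. It is thus an isomorphism $\dot H^2\to\dot L^2$ and, by duality, an isomorphism $\dot L^2\to\dot H^{-2}$. Consequently $\mathcal L+\mathcal B(z)$ has index zero.

Suppose that $\mathcal L+\mathcal B(z)$ annihilates $u$. Then $\chi(z)u=0$. For $z\in\Sigma$, either $z^2\le0$ or $\mathrm{Im}\,z^2\ne0$, so (11) forces $\mu=0$. Hence $\xi_\pm=0$, $\mathcal B(z)u=0$, $\mathcal Lu=0$ and $u=0$.

Thus $\mathcal L+\mathcal B(z)$ is invertible for every $z\in\Sigma$. The inverse is uniformly bounded, by continuity on bounded sets and by the decay of $\mathcal B$ at infinity. So $\chi:X\to Y$ is an isomorphism, and the inverse function theorem proves (a).

*The action.* Vary the first equation in (4) and pair it with $\phi$. This gives

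$$\delta\varepsilon=\int\rho\,\delta v+\delta g\,(\phi,\hat W\psi)-D(\phi,\delta\psi).$$

The last term has zero average. Therefore

$$\delta A=\Big\langle\int v\,\delta\rho\Big\rangle-\delta g\,\big\langle(\phi,\hat W\psi)\big\rangle,\tag{13}$$

and (b) follows.

*Causality.* On $S_+$ the map $f\mapsto\langle f\rangle$ is multiplicative. By local uniqueness in the static problem, $\langle\sigma\rangle=0$ implies $\langle u\rangle=0$ and $\langle\psi\rangle=\psi_0$. All series converge for real $t\le0$, and $\psi(t)\to\psi_0$ as $t\to-\infty$.

The conjugation $f_z\mapsto\overline{f_{-\bar z}}$ anticommutes with $D$. It exchanges $\psi$ and $\psi'$, and so commutes with the map $u\mapsto\sigma$. A real $\sigma$ thus has a real $u$, and then $\rho=\varrho(\bar\psi,\psi)/\|\psi\|^2$. This is the density of $\psi\exp(-i\int_0^t\varepsilon)$, which solves the Schrödinger equation, after normalization by a constant.

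The half-line $i[0,\infty)$ is itself an admissible $S$, and it lies in both $S_+$ and $i\mathbb R$. By local uniqueness the three inverse maps agree on it, so there the causal potential is (6).

Finally, the Taylor coefficients of $v[\rho]$ are obtained by finitely many applications of $(K\mp z)^{-1}$ and $\chi(z)^{-1}$, where $z$ runs over partial sums of the incoming frequencies. They are holomorphic when these frequencies lie in the upper half-plane. They are therefore fixed by their values on $i(0,\infty)$. This proves (c), which is the counterpart for inverse kernels of the usual continuation of response functions [14]. The set $-S_+$ gives the advanced potential in the same way.

We can now see why no paradox arises. The action is constant on the retarded densities $\rho_0+\sum_{\eta>0}\sigma_\eta e^{\eta t}$, and $A''$ vanishes on any two retarded variations. Its symmetry puts no condition on them. The causal potential is read off by an *advanced* variation $e^{-\eta t}$. At the ground state, symmetry says only that $\chi^{-1}(-z)$ is the transpose of $\chi^{-1}(z)$.

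## SINGLE PARTICLE POTENTIAL

By Result 1, the series

$$v[\rho_0+\sigma]=v_0+\sum_{m\ge1}\mathcal V_m(\sigma,\dots,\sigma),\tag{14}$$

with symmetric multilinear $\mathcal V_m$, converges for small $\sigma$ whose frequencies stay in a sector. We now ask what happens for an arbitrary smooth $\sigma$ in real time.

Take the electron gas, $v_0=0$, and write $g$ for $g_0$. By (G), $\psi_0$ is translation invariant. Let $n_p=n_{-p}$ be its momentum distribution. We assume:

**(M)** *For some integer $\nu\ge0$, both $n_{(0,0,\nu)}$ and $n_{(0,0,\nu+1)}$ are positive.*

If $N$ is a closed shell, the Kohn–Sham system fills a Fermi ball $F$. Let $\mathcal V^s_m$ be its kernels. The differences $\mathcal V^s_m-\mathcal V_m$ are the coefficients of the Hartree-exchange-correlation potential, which is the series in eq. (25) of [4]. Let $\nu_F$ be the largest integer with $(0,0,\nu_F)\in F$.

For closed shells, (M) is a mild condition. At $g=0$ it holds with $\nu=0$ whenever $N>2$. For small $g\ne0$ it holds with $\nu=\nu_F$. Indeed, first-order perturbation theory moves a pair of opposite spins from $\pm(0,0,\nu_F)$ to $\pm(0,0,\nu_F+1)$ with an amplitude proportional to $gw_{(0,0,1)}\neq0$. By analyticity, (M) then holds for all but isolated $g$ in the interval around $0$ on which the ground state stays nondegenerate.

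We first define $\mathcal V_m$ on smooth functions. When all frequencies have $\mathrm{Im}\,z_j\ge1$, a scalar factor removes $\varepsilon-E_0$ from (4) at every order. The equations become

$$\mathcal K_-\psi=0,\qquad\mathcal K_+\phi=0,\qquad\mathcal K_\pm=K+\hat v\pm D.$$

They are solved order by order with resolvents of norm at most $1$.

Let $\chi(k,z)$ be the expression (11) for $u=e_k$. The $f$-sum rule gives $\int\lambda\,d\mu=Nk^2/2$, and $\int\lambda^2d\mu=\|K\hat e_k\psi_0\|^2\le Ck^4$. So half of the measure $\lambda\,d\mu$ lies in $\lambda\le C'k^2$. Taking the imaginary part of

$$z\chi(k,z)=\int\Big(\frac1{z-\lambda}+\frac1{z+\lambda}\Big)\lambda\,d\mu,$$

we obtain

$$c\,(|z|+k^2)^{-3}\le|\chi(k,z)|\le2N^2\qquad(k\ne0,\ \mathrm{Im}\,z\ge1).\tag{15}$$

On plane waves $e_{k_j}e^{-iz_jt}$, the form $\mathcal V_m$ therefore returns their product times a kernel that is holomorphic in the $z_j$ and polynomially bounded in all $k_j,z_j$. By the Paley–Wiener theorem, Fourier–Laplace superposition extends $\mathcal V_m$ to a causal multilinear map. For some integer $d=d(m)$,

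$$\sup_{t\le0}|\mathcal V_m(\sigma_1,\dots,\sigma_m)|\le C\prod_j\|e^{-t}\sigma_j\|_{H^d(t\le0)}.\tag{16}$$

**Result 2.** *Assume (G) with $v_0=0$, and (M). Let $T>0$, $M\ge1$ and $m\ge4M$. There is no constant $C$ such that*

$$\Big|\iint f\,\mathcal V_m(\sigma_1,\dots,\sigma_m)\,dr\,dt\Big|\le C\|f\|_{C^M}\prod_j\|\sigma_j\|_{C^M}\tag{17}$$

*for all $f,\sigma_j\in C_c^\infty((-T,0)\times\Omega)$ of zero spatial mean. If $N$ is a closed shell and $\nu\ge\nu_F$, the same is true of $\mathcal V_m^s-\mathcal V_m$.*

We place a short wave near a real zero of the response function, of the kind found by Mearns and Kohn [15]. A slow background shifts this zero by an amount proportional to the wave number, so each order in the background costs one derivative. Testing a Taylor coefficient to exclude a regular solution map is a method from dispersive equations [16].

*Choice of the waves.* For a large integer $b$, let $a=(b^2,b,1)$ and $q^0=(0,1,-b)$, so that $a\perp q^0$. By (M), the function

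$$\Phi(\alpha)=\sum_p\frac{n_p}{a\cdot p-\alpha}$$

increases from $-\infty$ to $+\infty$ on $(\nu,\nu+1)$. Let $\alpha$ be its zero there. The two adjacent poles have weights bounded below, and the total weight is $N$. Hence $\alpha$ stays away from the endpoints, and along a subsequence $b\to\infty$ it tends to some $\alpha_\infty\in(\nu,\nu+1)$.

Off the third axis, $|a\cdot p|\to\infty$. Dominated convergence gives $\sum_jn_{(0,0,j)}/(j-\alpha_\infty)=0$, and then

$$\frac1b\sum_p\frac{n_p\,q^0\cdot p}{a\cdot p-\alpha}\longrightarrow-\sum_j\frac{j\,n_{(0,0,j)}}{j-\alpha_\infty}=-\sum_jn_{(0,0,j)}<0.\tag{18}$$

If $\nu\ge\nu_F$, the Kohn–Sham function $\Phi^s(\alpha)$ tends to $2\sum_{|j|\le\nu_F}(j-\alpha_\infty)^{-1}<0$. We fix $b$ so large that the left side of (18), and $\Phi^s(\alpha)$ where it is needed, are nonzero.

Let $q=Lq^0$ with $L$ a positive integer, and let $p_i=-i\nabla_i$. Define

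$$I_i^\pm=(\pm a\cdot p_i-\alpha)^{-1},\qquad B_j^\pm=\sum_ie_{-jq}(r_i)I_i^\pm .$$

The $I_i^\pm$ are bounded on $H^2$ and commute with $\hat e_q$, and $B_j^-$ is the transpose of $B_j^+$. We shall need the number

$$c_2=\big(K(B_1^--B_1^+)\psi_0,\ K\hat e_q\psi_0\big).$$

To evaluate it for large $L$, use the identity

$$Ke_q(r_i)=e_q(r_i)\big(K+q\cdot p_i+\tfrac12q^2\big).\tag{19}$$

The term of order $q^4$ in $c_2$ is proportional to $(\psi_0,[B_1^+,\hat e_q]\psi_0)=0$. At order $|q|^3$, terms with two different particle labels are $o(|q|^3)$ by the Riemann–Lebesgue lemma. Those with equal labels sum to $q^2\sum_i(\psi_0,(I_i^+-I_i^-)\,q\cdot p_i\,\psi_0)$. All other terms are $O(q^2)$. Thus

$$c_2=2q^2\sum_p\frac{n_p\,q\cdot p}{a\cdot p-\alpha}+o(L^3).$$

By (18), we can fix $L$ so that $c_2\ne0$.

*The kernel.* We estimate $\mathcal V_{m+1}$ for fixed $m$. Let the integer $k$ tend to infinity, and put

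$$\eta=(\log k)^2,\qquad z=\tfrac12k^2a^2+k\alpha+i\eta,\qquad s=\epsilon e^{\eta t}.$$

The symbol $\tilde O(k^c)$ denotes a bound by $k^c$ times a power of $\log k$. We write $[s^l]$ for the coefficient of $s^l$, and work modulo $s^{m+1}$.

The background density $\rho_0+se_q$ has $v=\sum_jv_js^je_{jq}$, $\psi=\sum_j\psi_js^j$ and $\phi=\sum_j\phi_js^j$. By (15), $|v_1|\ge c$, and the $v_j$ and the $H^2$ norms of $\psi_j,\phi_j$ are $\tilde O(1)$.

Add an infinitesimal density $e_{ka}e^{-izt}$. The change of the potential has the form $e^{-izt}\sum_jV_js^je_{ka+jq}$. The number $V_m/(m+1)$ is the kernel of $\mathcal V_{m+1}$ on this short wave and $m$ background waves. Put $U_j=\hat e_{ka+jq}$ and $\bar U_j=\hat e_{-ka-jq}$. Linearizing the equations for $\psi$ and $\phi$ gives the triangular system

$$\sum_{j\le l}\chi_{lj}V_j=|\Omega|\,\delta_{l0},$$

$$\chi_{lj}=-[s^l]\big(\bar U_l\phi,(\mathcal K_--z)^{-1}s^jU_j\psi\big)-[s^l]\big((\mathcal K_++z)^{-1}s^jU_j\phi,\bar U_l\psi\big).\tag{20}$$

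The operators $\mathcal K_\pm$ are triangular in the powers of $s$, with diagonal entries $K\pm ij\eta$. Hence $\|(\mathcal K_--z)^{-1}\|=\tilde O(1)$. Since $K\ge0$, we also have $\|(\mathcal K_++z)^{-1}\|=\tilde O(k^{-2})$, which bounds the second term of (20).

For the first term, put

$$\xi=s^j\sum_ie_{ka+jq}(r_i)I_i^+\psi,\qquad\xi'=\sum_ie_{-ka-lq}(r_i)I_i^-\phi .$$

With respect to the pairing $[s^l](\cdot,\cdot)$, the transpose of $\mathcal K_--z$ is $\mathcal K_+-il\eta-z$. Eq. (19), with $\pm ka$ in place of $q$, gives

$$(\mathcal K_--z)\xi=k\,s^jU_j\psi+\kappa,\qquad(\mathcal K_+-il\eta-z)\xi'=k\,\bar U_l\phi+\kappa',$$

where $\xi,\xi',\kappa,\kappa'$ all have $L^2$ norm $\tilde O(1)$. Substituting these two identities, we find that the first term of (20) equals

$$-[s^l]\Big\{\frac1k(\bar U_l\phi,\xi)-\frac1{k^2}(\xi',\kappa)+\frac1{k^2}\big(\kappa',(\mathcal K_--z)^{-1}\kappa\big)\Big\}.$$

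In $(\bar U_l\phi,\xi)$, terms with two different particle labels are $\tilde O(1/k)$, by one integration by parts. Therefore

$$\chi_{lj}=-\frac{\beta_{l-j}}k+\tilde O(k^{-2}),\qquad\beta_j=[s^j](\phi,B_j^+\psi)=\tilde O(1).\tag{21}$$

Here $\beta_0=\Phi(\alpha)=0$. The diagonal entries $\chi_{jj}=\chi(ka+jq,z+ij\eta)$ are thus $\tilde O(k^{-2})$, and they are nonzero by (15).

To find $\beta_1$, put $y=i\eta$. Then $\psi_1=v_1(y-K)^{-1}\hat e_q\psi_0$ and $\phi_1=-v_1(y+K)^{-1}\hat e_q\psi_0$. The vectors $B_1^\pm\psi_0$ and $\hat e_q\psi_0$ are in the domain of $K$. Expanding the resolvents and using dominated convergence gives

$$\frac{\beta_1}{v_1}=\frac{c_0}y+\frac{c_1}{y^2}+\frac{c_2+o(1)}{y^3},$$

with constants $c_0,c_1$. Whatever their values, $c_2\ne0$ implies $|\beta_1|\ge c\eta^{-3}$ for large $k$.

By Cramer's rule,

$$V_m=(-1)^m|\Omega|\,\frac{\det(\chi_{lj})_{1\le l\le m,\ 0\le j<m}}{\prod_{j=0}^m\chi_{jj}}.$$

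The main diagonal of this determinant consists of the entries $\chi_{l,l-1}$. Every other nonzero term contains a factor $\chi_{ll}=\tilde O(k^{-2})$. The determinant is therefore $(-\beta_1/k)^m+\tilde O(k^{-m-1})$, and

$$|V_m|\ge k^{m+2-o(1)}.\tag{22}$$

Eq. (21) also holds for the Kohn–Sham system. If $\nu\ge\nu_F$, it has $\beta_0=\Phi^s(\alpha)\ne0$, and so $V_m^s=\tilde O(k)$. For $m\geq1$, (22) then holds for $V^s_m-V_m$ as well.

*Localization in time.* Multiply each incoming wave by $\theta_1(t)\theta_2(\eta t)$. Here $\theta_1$ and $\theta_2$ are smooth, $\theta_1$ equals $0$ for $t\le-2T/3$ and $1$ for $t\ge-T/2$, and $\theta_2$ equals $1$ on $(-\infty,-1]$ and $0$ on $[-\frac12,\infty)$. As the test function take

$$f=e_{-ka-mq}\,e^{it\,\mathrm{Re}\,z}\,\theta_3(\eta t),\qquad0\le\theta_3\in C_c^\infty(-2,-1),\quad\theta_3\not\equiv0.$$

By causality, $\theta_2$ has no effect on the support of $f$. By (16), the effect of $\theta_1$ is at most $k^Ce^{-(\eta-1)T/2}$, which is smaller than any power of $k$. The left side of (17) for $\mathcal V_{m+1}$ is therefore at least $k^{m+2-o(1)}$. The right side is $\tilde O(k^{4M})$. These are incompatible when $m+1\ge4M$, and Result 2 is proved.

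It has two consequences. First, *the series (14) diverges in real time.* Consider the Fréchet space of real smooth functions with zero spatial mean and support in $-T\le t\le0$. The homogeneous polynomials $P_m(f,\sigma)=\iint f\,\mathcal V_m(\sigma,\dots,\sigma)$ are continuous by (16). For each integer $j$, the set where $|P_m|\le j^m$ for all $m$ is closed. If it had an interior point, every $P_m$ would be bounded on a translate of one fixed $C^M$ ball, and hence on the ball itself. Polarization would then give (17). So by Baire's theorem there is a dense set of $\sigma$ for which $\sum_m\lambda^m\mathcal V_m(\sigma,\dots,\sigma)$ diverges as a distribution for every $\lambda\ne0$. For closed shells with $\nu\ge\nu_F$, the same argument shows that the convergence proviso of [4] fails.

Second, *there is no holomorphic Keldysh action.* A functional $A[\rho_+,\rho_-]$ on the real contour [5] must have the causal potential as its $\rho_+$-derivative at $\rho_+=\rho_-$. Its Taylor coefficients therefore include the forms in (17). Contour densities are complex, so a differentiable Legendre transform on an open set of them would be holomorphic. A holomorphic functional on a $C^\infty$ neighbourhood of $\rho_0$ is bounded on some $C^M$ ball. Cauchy's inequalities would then give (17) for all $m$, contrary to Result 2.

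## EQUATIONS

We return to a general $v_0$ and take imaginary time, $S=i\mathbb R$. Put $\rho_k=\int e_k\rho$ and $\chi_g=(A_g''[\rho])^{-1}$, and let

$$\chi_g(k,\omega)=\Big\langle\int e_{-k}e^{-\omega t}\,\chi_g\big(e_ke^{\omega t}\big)\Big\rangle .$$

Consider the closed equation

$$\partial_gA_g[\rho]=-\frac12\sum_{k\ne0}w_k\Big[\langle\rho_k\rho_{-k}\rangle-N-\int_{-\infty}^\infty\chi_g(k,\omega)\frac{d\omega}{2\pi}\Big],\tag{23}$$

where the sum is taken over growing balls. For static $\rho$ it is the fluctuation–dissipation formula [17], and in general it is the flow equation of [9]. Written for

$$A_{xc}=A_0-A_g-\tfrac g2\sum_{k\ne0}w_k\langle\rho_k\rho_{-k}\rangle$$

and integrated in $g$, it is eq. (29) of [4]. Two derivatives in $\rho$ give eq. (26) of [4] for the effective interaction $R_g=A_0''-A_g''$.

We call a solution *regular* if it meets three conditions near $(0,\rho_0)$:

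- it is holomorphic in $(g,\rho)$;
- its gradient is a holomorphic map into $X$, with an invertible derivative $Y\to X$;
- the integral and the sum in (23) converge locally uniformly.

**Result 3.** *(a) Under (G), the action (5) satisfies (23) near $(g_0,\rho_0)$, with locally uniform convergence.*

*(b) If (G) holds at $g_0=0$, the action is the only regular solution that equals the Kohn–Sham action $A_0$ at $g=0$. Eq. (23) determines the coefficients of $A_g=\sum_jg^jA^{(j)}$ recursively, and this series converges for small $g$, uniformly on a ball in $Y$.*

*(c) Suppose that (G) holds for all $g_0\in[0,g_1]$ with the same $\rho_0$, and that $v_0\in L^2$ depends continuously on $g_0$. Then certain linear combinations of $A^{(0)},\dots,A^{(j)}$ converge geometrically to $A_{g_1}$ as $j\to\infty$. The convergence is uniform on a ball in $Y$, and it also holds for every functional derivative.*

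For the electron gas, the hypothesis of (c) says only that the ground state stays nondegenerate up to $g_1$.

*The response around a time-dependent density.* Put $\mathcal K=h-D$ and $\Pi\xi=\xi-(\phi,\xi)\psi$. For a scalar series $c$, eq. (4) gives $\mathcal K(c\psi)=-(Dc)\psi$ and $(\phi,\mathcal K\xi)=-D(\phi,\xi)$. Hence $\Pi$ commutes with $\mathcal K$. Define

$$\mathcal K_1=\mathcal K+1-\Pi,\qquad G(\zeta)=(\mathcal K_1+\zeta)^{-1}.$$

At the ground state, $\mathcal K_1=K+1-\Pi_0-D$. Here $K+1-\Pi_0$ is strictly positive and the multiplier $D$ is imaginary. So $G(\zeta):\ell(L^2)\to\ell(H^2)$ is uniformly bounded for $\mathrm{Re}\,\zeta\ge0$. By a Neumann series, this remains true for $(g,\rho)$ near $(g_0,\rho_0)$. On the range of $\Pi$, $G(0)$ inverts $\mathcal K$.

Now vary the potential by $u_1$. Then

$$\Pi\,\delta\psi=-G(0)\Pi\hat u_1\psi,\qquad(h+D)\delta\phi=-(\hat u_1-\delta\varepsilon)\phi .$$

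Since $\delta(\phi,\psi)=0$, we have

$$\delta(\phi,\hat u_2\psi)=(\phi,\hat u_2\Pi\,\delta\psi)+(\delta\phi,\Pi\hat u_2\psi).$$

In the last term write $\Pi\hat u_2\psi=\mathcal KG(0)\Pi\hat u_2\psi$. Under the time average, the transpose of $\mathcal K$ is $h+D$. We obtain

$$\Big\langle\int u_2\,\chi_gu_1\Big\rangle=-\big\langle(\phi,\hat u_2G(0)\Pi\hat u_1\psi)\big\rangle-\big\langle(\phi,\hat u_1G(0)\Pi\hat u_2\psi)\big\rangle.\tag{24}$$

As $G(0)e^{\omega t}=e^{\omega t}G(-i\omega)$, it follows that

$$\chi_g(k,\omega)=-F_k(-i\omega)-F_{-k}(i\omega),\qquad F_k(\zeta)=\big\langle(\hat e_{-k}\phi,G(\zeta)\Pi\hat e_k\psi)\big\rangle .$$

Both $\hat e_{-k}\phi$ and $\Pi\hat e_k\psi$ belong to $\mathcal D$. We may therefore insert the identity

$$G(\zeta)=\frac1{\zeta+1}-\frac{\mathcal K_1-1}{(\zeta+1)^2}+\frac{(\mathcal K_1-1)G(\zeta)(\mathcal K_1-1)}{(\zeta+1)^2}$$

and move the left factor $\mathcal K_1-1$ onto $\hat e_{-k}\phi$. This gives $F_k(\zeta)=C_k/(\zeta+1)+O(|\zeta+1|^{-2})$, locally uniformly in $(g,\rho)$, where

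$$C_k=C_{-k}=\big\langle(\phi,\hat e_{-k}\hat e_k\psi)\big\rangle-\langle\rho_k\rho_{-k}\rangle .$$

The remainder is holomorphic in the right half-plane, so its integral along the imaginary axis vanishes. The leading terms contribute $-2C_k/(1+\omega^2)$ to $\chi_g(k,\omega)$. Hence

$$\int\chi_g(k,\omega)\frac{d\omega}{2\pi}=-C_k.\tag{25}$$

The Fourier series of $w$ converges in $L^2$. By (2), the series $\hat W=\frac12\sum_{k\neq0}w_k(\hat e_{-k}\hat e_k-N)$ then converges in the norm of operators from $H^2$ to $L^2$. Inserting this series and (25) into (13) proves (a).

*Uniqueness.* For any regular solution and small $g$, we have $\chi_g=\chi_0\sum_{l\ge0}(R_g\chi_0)^l$. The coefficient of $g^j$ in $\chi_g$ thus depends only on $A^{(0)},\dots,A^{(j)}$. Locally uniform convergence lets us extract this coefficient under the integral and the sum in (23). The result is $(j+1)A^{(j+1)}$. By induction, two regular solutions with the same $A_0$ have the same Taylor series, and so they coincide. Result 1 and part (a) provide one such solution, and its holomorphy gives the convergence. This proves (b). On static densities, the series is that of Görling and Levy [18].

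*Finite coupling.* For real $g$ near $g_0$, the potential $v_0(g)$ lies in the domain of the construction based at $g_0$. The static solution of (4) there is the ground state, by perturbation theory for an isolated eigenvalue. Moving the base point to $g$ multiplies $\psi$ by a scalar series $c$ close to $1$ and changes $\varepsilon$ by $-D\log c$. Neither $\rho$ nor $\langle\varepsilon\rangle$ changes.

Cover $[0,g_1]$ by finitely many small discs centred on it. The local actions agree near the points of the segment, and hence on the overlaps. Together they define a bounded holomorphic functional on $\mathcal U\times\mathcal O$, where $\mathcal U$ is a convex complex neighbourhood of $[0,g_1]$ and $\mathcal O$ is a ball around $\rho_0$.

Let $\gamma$ map the unit disc conformally onto $\mathcal U$, with $\gamma(0)=0$, and let $y_1=\gamma^{-1}(g_1)$. The $j$th Taylor polynomial of $y\mapsto A_{\gamma(y)}[\rho]$ involves only $A^{(0)},\dots,A^{(j)}$. By Cauchy's inequalities, its error at $y_1$ is at most $C|y_1|^j$ on $\mathcal O$. On a smaller ball the same rate holds for each functional derivative, and in particular for the effective interaction. This proves (c).

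## CONCLUSIONS

We have shown that the action of a finite Coulomb system exists as a holomorphic functional of the density on every rotated time axis. One symmetric functional generates the retarded and the advanced potentials to all orders. It is the unique regular solution of the exact functional equation, and convergent approximations lead to it from the Kohn–Sham action. On the real axis the kernels lose an unbounded number of derivatives. There, already for the electron gas, the expansion of the potential diverges and no holomorphic Keldysh action exists on smooth densities.

The construction is local in the density and uses a periodic box, a nondegenerate ground state and a positive density. Strong fields and the whole space are not covered. The negative result leaves intact the real causal potential of [10] and the use of the Keldysh action as a formal power series.
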